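\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\AV}[1]{\cA_{#1}^{\mathrm{Vor}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Fbar}{\overline{\mathbb F}_q}
\newcommand{\PP}{\mathbb P}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\numberwithin{equation}{section}

\begin{document}

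\title[Betti numbers of the toroidal compactification of $\mathcal A_3$]
{Betti numbers of the toroidal compactification\\ of $\mathcal A_3$ by counting points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hulek and Tommasi on the Betti numbers
of the Voronoi compactification $\AV3$. It consists of three elementary point
counts over finite fields and assumes no computation of the cohomology or Chow
groups of any moduli space.
\end{abstract}
\maketitle

\section{Introduction}

A toroidal compactification of the moduli space $\cA_g$ of principally
polarized abelian varieties depends on a fan in the cone of positive
semidefinite quadratic forms in $g$ variables. For $g=3$ the classical fans
agree. They define the Voronoi compactification $\AV3$, a smooth proper
Deligne--Mumford stack of dimension~$6$. Van der Geer \cite{vdG} determined its
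Chow ring, and Hulek and Tommasi \cite{HT} its rational cohomology. The purpose
of this note is to give a simpler proof of the latter result.

\begin{thm}[Hulek--Tommasi]\label{main}
Over $\C$, the space $\AV3$ has no rational cohomology in odd degree, and
$$(b_0,b_2,b_4,b_6,b_8,b_{10},b_{12})=(1,2,4,6,4,2,1).$$
\end{thm}

The proof in \cite{HT} finds the cohomology with compact support of every
stratum. It relies on Hain's computation of $H^\bullet(\cA_3;\Q)$ \cite{H} and
on the equivariant cohomology of $\mathcal M_{2,2}$. It also has to determine
differentials in spectral sequences and to work out the stabilizers of the
cones.

We use the toroidal strata as well, but we only count their points over $\F_q$,
and only up to $o(q^3)$. By purity and Poincar\'e duality this loses nothing.
At this precision a stratum of dimension at most $2$ can be ignored, and a
stratum of dimension $3$ contributes $q^3$ because it is geometrically
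irreducible. Just three strata remain, and we count them by hand.
Section~\ref{plan} reduces the theorem to these counts, which occupy
Sections~\ref{rank0}--\ref{rank2}.

As in \cite{HT}, the theorem has the following consequence.

\begin{cor}
The cycle map $CH^\bullet(\AV3)\otimes\Q\to H^\bullet(\AV3;\Q)$ is bijective.
\end{cor}

\begin{proof}
By \cite{vdG}, the rational Chow groups have dimensions $1,2,4,6,4,2,1$ and
their intersection pairing is perfect. The second fact makes the cycle map
injective, and the first then makes it surjective.
\end{proof}

Other routes to Theorem~\ref{main} start from earlier computations. As noted in
\cite{HT}, the Torelli map reduces it to the cohomology of moduli spaces of
curves, which in genus $3$ means Looijenga's work \cite{Lo}. Canning, Petersen
and Ta\"{\i}bi \cite{CPT} deduce from Arthur's endoscopic classification that
smooth toroidal compactifications of $\cA_g$ have cohomology of Tate type for
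$g\le6$. Our proof of Theorem~\ref{main} uses none of these results, nor those
of \cite{vdG}. What we quote is foundational: the construction of $\AV3$ over
$\Z$, standard consequences of the Weil conjectures, and the description of
abelian varieties of dimension at most $3$ by Jacobians.

The counting techniques are due to others. That an approximate count suffices is
a general theorem of van den Bogaart and Edixhoven \cite{BE}. Bergstr\"om, Faber
and Payne \cite{BFP} combined it with a sieve based on zeta functions (compare
\cite{P,VW}) to treat $\overline{\mathcal M}_{4,n}$ for $n\le3$, and theirs is
the work closest to ours in method. Plane quartics were counted by a sieve in
\cite{B1}. The character sums of Section~\ref{rank1} follow \cite{B2} and
\cite[\S5]{BFP}, and abelian threefolds are counted through curves in
\cite{BFG}. The values of our three counts can also be read off from
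\cite{H,HT}. The point of this note is that, to the precision required, each has
a short direct proof, and that nothing further is needed.

\subsection*{Notation}\ \par\smallskip
\begin{tabular}{ll}
$\cX_g^r$ & $r$-th fibre power of the universal abelian variety $\cX_g\to\cA_g$\\
$\cH_g$ & moduli stack of smooth hyperelliptic curves of genus $g\ge2$\\
$\cQ$ & moduli stack of smooth non-hyperelliptic curves of genus $3$\\
$F$ & the $q$-power Frobenius\\
$\#\cY$ & number of points of $\cY$ over $\F_q$ (see Section~\ref{tools})
\end{tabular}
\smallskip

In all counts, $q$ runs through the powers of an arbitrary fixed odd prime $p$.
Implied constants may depend on $p$.

\section{The strata and the plan of the proof}\label{plan}

\subsection{The toroidal strata}\label{strata}
Put $x_0=0$. The Voronoi fan in genus $3$ consists of the
$\GL_3(\Z)$-translates of the faces of the cone spanned by the six forms
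$$(x_i-x_j)^2,\qquad 0\le i<j\le3$$
(see \cite{V}). These forms are a basis of the lattice of integral symmetric
matrices, so the fan is smooth.

We use the construction of Faltings and Chai \cite[Ch.~IV, in particular
Thm.~5.7]{FC} in the following form. The stack $\AV3$ is smooth and proper over
$\Z$. It has one stratum $\beta(\sigma)$ for each $\GL_3(\Z)$-orbit of cones,
of relative dimension $6-\dim\sigma$. Let $r$ be the rank of a general form in
$\sigma$; this is the torus rank of the stratum. Choose $\sigma$ in its orbit so
that it involves only $x_1,\dots,x_r$, and let $\Gamma_\sigma$ be its finite
stabilizer in $\GL_r(\Z)$. Then
\begin{equation}\label{structure}
\beta(\sigma)=[T_\sigma/\Gamma_\sigma],
\end{equation}
where $T_\sigma\to\cX_{3-r}^r$ is a torsor under a split torus. The characters
of this torus are the integral linear functions on symmetric $r\times r$
matrices that vanish on $\sigma$. The group $\Gamma_\sigma$ acts over
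$\cA_{3-r}$, compatibly with its natural actions on the torus and on
$\cX_{3-r}^r$.

\begin{lem}\label{cones}
The cones of dimension at most $3$ form five orbits, represented by
$$\sigma_d=\langle x_1^2,\dots,x_d^2\rangle\quad(0\le d\le3),\qquad
\tau=\langle x_1^2,\,x_2^2,\,(x_1-x_2)^2\rangle.$$
\end{lem}

\begin{proof}
A face of the six-dimensional cone is given by a set of edges of the complete
graph on $\{0,1,2,3\}$. A set of at most three edges either lies in a spanning
tree or is a triangle. The differences $x_i-x_j$ along a spanning tree are a
basis of $\Z x_1+\Z x_2+\Z x_3$, so the first case gives $\sigma_d$. In a
triangle two of the differences belong to a basis and, with suitable signs, the
third is their difference. This gives $\tau$. Finally, $\sigma_3$ has rank $3$
and $\tau$ has rank $2$, so they are inequivalent.
\end{proof}

\subsection{Point counts of the strata}
Here are the counts for the three strata of dimension greater than $3$.

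\begin{prop}\label{p0}
For torus rank $0$ one has $\#\beta(\sigma_0)=q^6+q^5+q^4+q^3+O(q^2)$.
\end{prop}

\begin{prop}\label{p1}
For torus rank $1$ one has $\#\beta(\sigma_1)=q^5+2q^4+2q^3+O(q^2)$.
\end{prop}

\begin{prop}\label{p2}
For the open stratum in torus rank $2$ one has $\#\beta(\sigma_2)=q^4+q^3$.
\end{prop}

\subsection{Counting points on stacks}\label{tools}
Let $\cY$ be a separated Deligne--Mumford stack of finite type over $\F_q$. We
write $\#\cY$ for the number of $F$-stable isomorphism classes in $\cY(\Fbar)$,
that is, the number of $\F_q$-points of the coarse space. We use three standard
rules; see for instance \cite[Prop.~1.3]{BFP} for the first two.

\begin{enumerate}
\item[(a)] One has $\#\cY=\sum_y1/|\Aut(y)|$, summed over the isomorphism
classes in $\cY(\F_q)$. Hence a stack over $\cY$ can be counted fibre by fibre,
with these weights.
\item[(b)] If a connected linear group $G$ acts on a variety $Y$ and
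$\cY=[Y/G]$, then $\#\cY=\#Y/\#G$ (Lang's theorem).
\item[(c)] If a finite group $\Gamma$ acts on a variety $Y$ over $\F_q$, then
$\#[Y/\Gamma]$ is the average over $\gamma\in\Gamma$ of the number of fixed
points of $\gamma F$ on $Y(\Fbar)$ (Burnside's lemma).
\end{enumerate}

The passage to cohomology is made by the following result.

\begin{thm}[{\cite[Thm.~2.1]{BE}}]\label{half}
Let $\cY$ be a Deligne--Mumford stack, smooth and proper of pure relative
dimension $d$ over $\Z$. Let $P(t)=\sum_{i=0}^dP_it^i\in\Q[t]$ satisfy
$P_i=P_{d-i}$. Suppose that for every odd prime $p$ one has
$\#\cY=P(q)+o(q^{d/2})$ as $q=p^n\to\infty$. Then the Poincar\'e polynomial of
$\cY_\C$ is $P(t^2)$.
\end{thm}

The mechanism is that the eigenvalues of $F$ on $H^i$ have absolute value
$q^{i/2}$, so different degrees cannot cancel in the trace formula. The estimate
therefore determines $b_i$ for $i\ge d$, and Poincar\'e duality gives the rest.

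\subsection{Proof of Theorem~\ref{main}}
By \eqref{structure}, the threefolds $\beta(\sigma_3)$ and $\beta(\tau)$ are
finite quotients of $\mathbb G_m^3$ and of $\cX_1^2$. They are thus
geometrically irreducible, and each has $q^3+O(q^{5/2})$ points by the
Lang--Weil estimate \cite{LW}. The finitely many strata not listed in
Lemma~\ref{cones} have dimension at most $2$ and contribute $O(q^2)$. Together
with Propositions~\ref{p0}--\ref{p2}, this gives the following coefficients.
$$
\begin{array}{c|cccc}
 &q^6&q^5&q^4&q^3\\\hline
\beta(\sigma_0)&1&1&1&1\\
\beta(\sigma_1)& &1&2&2\\
\beta(\sigma_2)& & &1&1\\
\beta(\sigma_3)& & & &1\\
\beta(\tau)    & & & &1\\\hline
\AV3&1&2&4&6
\end{array}
$$
So $\#\AV3=q^6+2q^5+4q^4+6q^3+O(q^{5/2})$, and Theorem~\ref{half} applies with
$$P(t)=t^6+2t^5+4t^4+6t^3+4t^2+2t+1.$$
This proves Theorem~\ref{main}.\qed

\section{Torus rank $0$}\label{rank0}

The stratum $\beta(\sigma_0)$ is $\cA_3$. We recall three classical facts, valid
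over any algebraically closed field. A principally polarized abelian variety is
the product of a unique set of indecomposable principally polarized
subvarieties \cite{D}. In dimension at most $3$, the indecomposable ones are
exactly the Jacobians of smooth curves \cite{OU}. By Torelli's theorem, every
isomorphism of polarized Jacobians is induced, up to sign, by an isomorphism of
the curves \cite[\S12]{M}. So we have to count curves.

We do this by inclusion and exclusion. For a finite set $Z$ of closed points of
a variety over $\F_q$, put $\mu(Z)=(-1)^{|Z|}$ and
$\deg Z=\sum_{x\in Z}\deg x$. The series
$\sum_Z\mu(Z)t^{\deg Z}=\prod_x(1-t^{\deg x})$ is the inverse of the zeta
function. In particular
\begin{equation}\label{zeta}
\sum_{Z\subset\mathbb A^1}\mu(Z)t^{\deg Z}=1-qt,\qquad
\sum_{Z\subset\PP^n}\mu(Z)t^{\deg Z}=\prod_{i=0}^n(1-q^it).
\end{equation}

Let $B_m$ be the set of squarefree binary forms of degree $2m$ over $\F_q$.

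\begin{lem}\label{hyp}
For $g\ge2$ one has $\#\cH_g=|B_{g+1}|/\#\GL_2=q^{2g-1}$.
\end{lem}

\begin{proof}
Over $\Fbar$, hyperelliptic curves correspond to $\PGL_2$-orbits of squarefree
forms of degree $2g+2$ up to scalars. So the first equality follows from
rule~(b).

For each $Z\subset\PP^1$ fix a form $h_Z$ with divisor $Z$. For $f\ne0$, the sum
of $\mu(Z)$ over all $Z$ with $h_Z^2\mid f$ is $1$ if $f$ is squarefree and $0$
otherwise. Hence for any function $\psi$ on binary forms
\begin{equation}\label{sieve}
\sum_{f\in B_m}\psi(f)=\sum_{\deg Z\le m}\mu(Z)
\sum_{\substack{u\ne0\\ \deg u=2m-2\deg Z}}\psi(h_Z^2u).
\end{equation}
Taking $\psi=1$ and using \eqref{zeta}, we find
$$|B_{g+1}|=(q^{2g+3}-1)-(q+1)(q^{2g+1}-1)+q(q^{2g-1}-1).$$
This equals $q^{2g-1}(q^2-1)(q^2-q)=q^{2g-1}\,\#\GL_2$.
\end{proof}

\begin{lem}\label{quartics}
One has $\#\cQ=q^6+O(q^2)$.
\end{lem}

\begin{proof}
Let $V$ be the $15$-dimensional space of ternary quartic forms over $\F_q$, and
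let $N$ be the number of forms defining a smooth curve. The canonical embedding
and rule~(b) give $\#\cQ=N/\#\GL_3$. For $f\in V$ put
$$w(f)=\sum_{Z\subset\Sing(f),\ \deg Z\le3}\mu(Z).$$
We evaluate $\sum_fw(f)$ in two ways.

We have $w(f)=1$ if $f$ is smooth, and $w(f)=0$ if $f$ has one, two or three
singular points over $\Fbar$. This covers the geometrically integral quartics
and the unions of a line and a smooth cubic. Any other reduced $f$ is, over
$\Fbar$, a product of two quadratic forms or the product of a linear form and a
singular cubic form. These families have dimensions $6+6-1=11$ and $3+9-1=11$.
On their reduced members $w$ is bounded, since a reduced quartic has at most six
singular points. The non-reduced forms $f\ne0$ have the shape $\ell^2Q$ or $Q^2$
with $\ell$ linear and $Q$ quadratic, and lie in a family of dimension $8$. For
them $w(f)=O(q^3)$, because the curve $f=0$ has $O(q^e)$ closed points of degree
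$e$. Finally $w(0)=O(q^6)$. Thus
$$\sum_fw(f)=N+O(q^{11}).$$

On the other hand, let $V_Z\subset V$ be the subspace of forms singular along
$Z$. Then
$$\sum_fw(f)=\sum_{\deg Z\le3}\mu(Z)\,q^{\dim V_Z}.$$
The dimensions can be computed over $\Fbar$. Unless $Z$ consists of three
collinear geometric points, we may take its points to be coordinate points.
Being singular at the $i$-th coordinate point means that the three monomials
divisible by $x_i^3$ do not occur, so $\dim V_Z=15-3\deg Z$.

All collinear triples are projectively equivalent over $\Fbar$, so they share
one value of $\dim V_Z$. This value does not affect the sum. Indeed, each such
$Z$ spans a unique line, which is defined over $\F_q$, and the sum of $\mu(Z)$
over the sets of degree $3$ in a line is zero by \eqref{zeta}. We may therefore
use the exponent $15-3\deg Z$ throughout. For $\PP^2$ the series \eqref{zeta} is
a polynomial of degree $3$, so
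$$\sum_fw(f)=q^{15}(1-q^{-3})(1-q^{-2})(1-q^{-1})=q^6\,\#\GL_3.$$
Dividing both evaluations by $\#\GL_3\sim q^9$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p0}]
The geometric points of $\cA_3$ correspond, compatibly with $F$, to those of
$$\cQ\ \sqcup\ \cH_3\ \sqcup\ (\cH_2\times\cA_1)\ \sqcup\ \Sym^3\cA_1.$$
The coarse space of $\cA_1$ is the $j$-line, and
$\Sym^3\mathbb A^1\cong\mathbb A^3$. By Lemmas~\ref{hyp} and~\ref{quartics}, the
four pieces have $q^6+O(q^2)$, $q^5$, $q^4$ and $q^3$ points.
\end{proof}

\section{Torus rank $1$}\label{rank1}

By \eqref{structure} we have $\beta(\sigma_1)=[\cX_2/{\pm1}]$. The pairs $(A,a)$
and $(A,-a)$ are already isomorphic in $\cX_g$, so
$\#[\cX_g/{\pm1}]=\#\cX_g$. We first count the part $\mathcal J$ of $\cX_2$
that lies over Jacobians of smooth curves.

\begin{lem}\label{jac}
One has $\#\mathcal J=q^5+q^4+q^3+O(q^2)$.
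\end{lem}

\begin{proof}
In genus $2$ the hyperelliptic involution induces $-1$ on the Jacobian. By
Torelli's theorem we are therefore counting pairs $(C,a)$ with $a\in J(C)$. A
curve of genus $2$ with a basis of its regular differentials is the same as a
sextic $f\in B_3$: the curve is $C_f\colon y^2=f(s,1)$ and the basis is $ds/y$,
$s\,ds/y$. Rule~(a) gives
\begin{equation}\label{mass}
\#\mathcal J=\frac1{\#\GL_2}\sum_{f\in B_3}\#J(C_f).
\end{equation}

For a closed point $x\in\PP^1$ and a form $f$ of even degree, let
$\chi_x(f)\in\{1,0,-1\}$ be the quadratic character of $f(x)$ in the residue
field $k(x)$. For an effective divisor $D=\sum n_xx$ put
$\chi_D=\prod_{x\in D}\chi_x^{n_x}$. The three values of $\chi_x(f)$ correspond
to $x$ being split, ramified or inert in $C_f$. Comparing Euler factors, we see
that the zeta function of $C_f$ is
$$\frac1{(1-t)(1-qt)}\sum_D\chi_D(f)\,t^{\deg D}.$$
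Its coefficient of $t^2$ is $\#\Sym^2C_f$. This number equals $\#J(C_f)+q$,
since the Abel--Jacobi map contracts the canonical pencil to a point and is
bijective elsewhere. Hence
$$\#J(C_f)=q^2+1+(q+1)\sum_{\deg D=1}\chi_D(f)+\sum_{\deg D=2}\chi_D(f).$$

The term $q^2+1$ contributes $q^5+q^3$ to \eqref{mass}, by Lemma~\ref{hyp}. It
remains to consider the sums $S_D=\sum_{f\in B_3}\chi_D(f)$. When applying
\eqref{sieve}, note that $\chi_D(h_Z^2u)$ equals $\chi_D(u)$ if $Z$ is disjoint
from $D$, and vanishes otherwise.

If $\deg D=1$, multiplying $f$ by a non-square changes the sign of $\chi_D(f)$.
So $S_D=0$.

If $D=2x$ for a rational point $x$, then $\chi_D(u)$ is $1$ for the
$(q-1)q^{\deg u}$ forms $u$ of given degree with $u(x)\ne0$, and $0$ for the
others. Here $Z$ ranges over subsets of $\PP^1\setminus\{x\}\cong\mathbb A^1$,
so \eqref{sieve} and \eqref{zeta} give $S_D=(q-1)(q^6-q^5)$. Since
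$\#\GL_2=q(q-1)^2(q+1)$, these $q+1$ divisors together contribute $q^4$ to
\eqref{mass}.

If $D$ is reduced of degree $2$, evaluation maps the forms of any positive
degree linearly onto $\prod_{x\in D}k(x)$. A quadratic character sums to zero
over its field, so the inner sum in \eqref{sieve} vanishes unless $u$ is
constant, that is, unless $\deg Z=3$. There are $O(q^3)$ such $Z$ and $q-1$ such
$u$, whence $S_D=O(q^4)$. The $q^2$ divisors of this kind together contribute
$O(q^2)$ to \eqref{mass}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p1}]
Since $E/{\pm1}\cong\PP^1$ for every elliptic curve $E$, counting
$[\cX_1/{\pm1}]$ fibre by fibre gives $\#\cX_1=q(q+1)$. The geometric points of
$\cX_2\setminus\mathcal J$ are the unordered pairs of geometric points of
$\cX_1$. By rule~(c), the number of $F$-stable pairs is
$$\tfrac12\bigl((q^2+q)^2+(q^4+q^2)\bigr)=q^4+q^3+q^2.$$
Adding the count of Lemma~\ref{jac} gives the result.
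\end{proof}

\begin{rem}
These counts also settle genus $2$. They give
$\#\AV2=\#\cA_2+\#\cX_1+O(q)=q^3+2q^2+O(q)$, so by Theorem~\ref{half} the
Poincar\'e polynomial of $\AV2$ is $1+2t^2+2t^4+t^6$.
\end{rem}

\section{Torus rank $2$}\label{rank2}

The stabilizer $\Gamma$ of $\sigma_2=\langle x_1^2,x_2^2\rangle$ in $\GL_2(\Z)$
consists of the eight signed permutation matrices. The character group of the
torus in \eqref{structure} is generated by the off-diagonal entry of a symmetric
$2\times2$ matrix. An element $\gamma\in\Gamma$ multiplies this entry by
$\epsilon(\gamma)=\pm1$, the product of the two non-zero entries of $\gamma$.
Thus the fibre of $\beta(\sigma_2)\to\cA_1$ over an elliptic curve $E/\F_q$ is
$[U/\Gamma]$, where $U$ is a $\mathbb G_m$-torsor over $E\times E$ and
$\gamma(t\cdot u)=t^{\epsilon(\gamma)}\cdot\gamma(u)$.

\begin{proof}[Proof of Proposition~\ref{p2}]
We apply rule~(c) to $[U/\Gamma]$. Above a fixed point of $\gamma F$ on
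$E\times E$, the map $\gamma F$ acts on the fibre $\Fbar^{\,*}$ as
$t\mapsto ct^{\epsilon(\gamma)q}$ for some $c\ne0$. It has $q-\epsilon(\gamma)$
fixed points there, whatever the value of $c$.

Let $a$ be the trace of Frobenius of $E$. On $E$, the map $\pm F$ has
$q+1\mp a$ fixed points and $\pm F^2$ has $q^2+1\mp(a^2-2q)$. For diagonal
$\gamma$, the fixed points of $\gamma F$ on $E\times E$ are counted factor by
factor. For antidiagonal $\gamma$, projection to one factor identifies them with
the fixed points of $\epsilon(\gamma)F^2$ on $E$. We obtain
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|r|c}
\gamma&\epsilon(\gamma)&\text{fixed points on }E\times E\\\hline
\pm\mat{1}{0}{0}{1}&1&(q+1\mp a)^2\\
\pm\mat{0}{1}{1}{0}&1&(q+1)^2-a^2\\
\pm\mat{1}{0}{0}{-1}&-1&(q+1)^2-a^2\\
\pm\mat{0}{1}{-1}{0}&-1&(q-1)^2+a^2
\end{array}
$$
The four elements with $\epsilon=1$ give $4(q+1)^2$ in total, and the four with
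$\epsilon=-1$ give $4(q^2+1)$. Therefore
$$\#[U/\Gamma]=\tfrac12\bigl((q-1)(q+1)^2+(q+1)(q^2+1)\bigr)=q^3+q^2$$
for every $E$. Since $\#\cA_1=q$, rule~(a) yields $\#\beta(\sigma_2)=q^4+q^3$.
\end{proof}

\end{document}
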